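\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\np}{\operatorname{np}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Non-planar quadruples in rotation systems]{Non-planar quadruples in rotation systems of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Archdeacon's conjecture asserts that every rotation system of $K_n$, whether or not it comes from a drawing, has at least $H(n)$ non-planar quadruples of vertices, where $H(n)$ is Hill's number. It strengthens the recently proved Harary--Hill conjecture. Chikkatur and Zeng obtained the lower bound $(8/9-o(1))H(n)$ with the aid of a computer. We raise the constant $8/9$ to $389/405>0.96$, by an argument that can be checked by hand. We also prove the conjectured bound itself for two classes of rotation systems. The general conjecture remains open.
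\end{abstract}

\maketitle

\section{Introduction}

A {\em rotation system} of the complete graph $K_n$ assigns to each vertex a cyclic order of the other vertices, called its {\em rotation}. A drawing of $K_n$ in the plane induces a rotation system, by reading the edges clockwise around each vertex. A set of four vertices, or {\em quadruple}, is {\em planar} if the rotations restricted to it are those of a crossing-free drawing of $K_4$. We write $\np(R)$ for the number of non-planar quadruples of a rotation system $R$. In the 1990s Archdeacon conjectured (see~\cite{AMRS,CZ,Salazar}) that every rotation system $R$ of $K_n$ satisfies
\[
\np(R)\ge H(n):=\tfrac14\floor{\tfrac n2}\floor{\tfrac{n-1}2}\floor{\tfrac{n-2}2}\floor{\tfrac{n-3}2}.
\]

Suppose that $R$ comes from a {\em simple} drawing, one in which any two edges have at most one common point. Then $\np(R)$ is the number of crossings of the drawing. So Archdeacon's conjecture contains the Harary--Hill conjecture~\cite{HH} that the crossing number of $K_n$ is $H(n)$, which was proved by OpenAI in 2026~\cite{OpenAI}.

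Averaging over the deletion of a vertex shows that $\min_R\np(R)/\binom n4$ does not decrease with $n$. Hence the {\em rotation constant} $c_{\rm rot}:=\lim_{n\to\infty}\min_R\np(R)/H(n)$ is well defined, and Hill's drawings give $c_{\rm rot}\le1$. In asymptotic form, Archdeacon's question is whether
\begin{equation}\label{eq:question}
c_{\rm rot}\stackrel{?}{=}1.
\end{equation}

\subsection{Lower bounds for rotation systems}
Chikkatur and Zeng~\cite{CZ} verified the conjecture for $n\le10$, and proved it for antipodally shellable systems. For general systems they showed by hand that $c_{\rm rot}\ge2/3$, and with a computer-checked semidefinite certificate that
\begin{equation}\label{eq:CZ}
c_{\rm rot}\ge 8/9.
\end{equation}

A non-planar quadruple is {\em crossing} if its rotations are those of a simple drawing of $K_4$ with one crossing, and it is {\em non-realizable} otherwise. Let $\cro(R)$ and $\nr(R)$ count these two kinds, so that $\np(R)=\cro(R)+\nr(R)$. Salazar extended the polynomial method of~\cite{OpenAI} as follows.

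\begin{theorem}[Salazar~\cite{Salazar}]\label{thm:salazar}
Every rotation system $R$ of $K_n$, with $n\ge3$, satisfies $\cro(R)+3\nr(R)\ge H(n)$.
\end{theorem}

Archdeacon's conjecture says that the coefficient $3$ can be replaced by $1$. We note that the flag algebra bounds of~\cite{BLS,Balogh} for drawings of $K_n$ range over realizable systems only, and so they give no bound on $c_{\rm rot}$.

\subsection{The main results}
We do not settle~\eqref{eq:question}, but we close almost two thirds of the gap left by~\eqref{eq:CZ}. Throughout, the constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
Every rotation system $R$ of $K_n$ satisfies
\begin{align}
\np(R)&\ge\frac{43}{45}\,H(n)+\frac14\nr(R)-O(n^3),\label{eq:main1}\\
\np(R)&\ge\frac{389}{405}\,H(n)-O(n^3).\label{eq:main2}
\end{align}
In particular, $c_{\rm rot}\ge389/405>0.96$.
\end{theorem}

The proof of~\eqref{eq:main1} is elementary, and Theorem~\ref{thm:salazar} is needed only to pass to~\eqref{eq:main2}. Since $H(n)=\frac38\binom n4+O(n^3)$, inequality~\eqref{eq:main1} also shows that for each $\varepsilon>0$ and all large $n$, Archdeacon's conjecture holds for every system with $\nr(R)\ge(\frac1{15}+\varepsilon)\binom n4$.

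The second result has no error term. Each vertex outside a given triple sees that triple in one of its two cyclic orders. The {\em bias} of the triple is the absolute difference between the numbers of vertices that see the two orders. Let $B(R)$ be the sum of the biases of all triples, and put
\[
B_0(n):=2\floor{\tfrac n2}\floor{\tfrac{n-1}2}\floor{\tfrac{n-2}2}=\tfrac32\tbinom n3+O(n^2).
\]

\begin{theorem}\label{thm:bias}
Every rotation system $R$ of $K_n$, with $n\ge4$, satisfies
\[
\np(R)\ge H(n)+\frac14\nr(R)-\frac3{16}\bigl(B(R)-B_0(n)\bigr).
\]
Thus Archdeacon's conjecture holds whenever $B(R)\le B_0(n)+\frac43\nr(R)$.
\end{theorem}

Both theorems come from comparing the rotations two at a time. For complete bipartite graphs this approach goes back to Kleitman~\cite{Kleitman} and Woodall~\cite{Woodall}. It was combined with semidefinite programming by de Klerk et al.~\cite{deKlerk} and by Brosch and Polak~\cite{BP}, who reach the fraction $0.8878$ of Zarankiewicz's value. A refinement to $0.935$, due to Brosch and Pikhurko, is reported in~\cite{Balogh}. The computations in~\cite{deKlerk,BP} concern cyclic orders of a bounded number of elements. Here we work with whole rotations, and our certificate is a single piecewise linear function of one variable.

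\subsection{Plan of the paper}
In Section~\ref{sec:clashes} we define the {\em clashes} of a rotation system, and the {\em offsets} that we use to count them. In Section~\ref{sec:proofs} we state a lower bound on the number of clashes, and prove Theorems~\ref{thm:main} and~\ref{thm:bias}. That lower bound is established in Section~\ref{sec:claim}. Section~\ref{sec:remarks} explains how the certificate was chosen, and what is still missing for~\eqref{eq:question}.

\section{The clashes of a rotation system}\label{sec:clashes}

From now on $R$ is a fixed rotation system on a set $V$ of $n\ge4$ vertices. For distinct vertices $i,a,b,c$ we put $o_i(a,b,c)=1$ if $a,b,c$ occur in this cyclic order in the rotation at $i$, and $o_i(a,b,c)=-1$ otherwise.

\subsection{The signs of a quadruple}
List a quadruple $Q$ as $(i,j,a,b)$, and give its four vertices the respective signs
\[
o_i(j,a,b),\qquad -o_j(i,a,b),\qquad o_a(i,j,b),\qquad -o_b(i,j,a).
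\]
Interchanging two consecutive entries of the list changes the sign of every vertex. Hence the partition of $Q$ according to sign does not depend on the list.

The sixteen sign vectors correspond to the sixteen rotation systems on $Q$, whose classification is well known (see~\cite[Section~2]{CZ} and~\cite[Table~1]{Salazar}). The quadruple is planar if the four signs are equal, crossing if they split two against two, and non-realizable if they split three against one.

A {\em clash} is a quadruple together with an unordered pair of its vertices that have opposite signs. Let $X$ be the number of clashes of $R$. The definitions give the following.

\begin{observation}\label{obs:clash}
The pair $\{i,j\}$ forms a clash with the quadruple $\{i,j,a,b\}$ if and only if $o_i(j,a,b)=o_j(i,a,b)$. Moreover,
\[
X=4\cro(R)+3\nr(R)=4\np(R)-\nr(R).
\]
\end{observation}

\subsection{The offsets $p_i(a,b)$}\label{sub:offsets}
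It is convenient to have all cyclic orders on the same ground set. Insert each vertex $i$ at an arbitrary place in its own rotation, and call the resulting cyclic order of $V$ the {\em extended rotation} at $i$. This defines $o_i(a,b,c)$ for all distinct $a,b,c\in V$, and does not change the earlier values. If $a,b,c$ are not distinct, we put $o_i(a,b,c)=0$.

If $b$ comes $t$ steps after $a$ in the extended rotation at $i$, where $1\le t\le n-1$, we define the {\em offset}
\[
p_i(a,b):=1-\frac{2t}{n}.
\]
We also put $p_i(a,a):=0$. Thus $p_i(b,a)=-p_i(a,b)$. The next statement is the standard way of writing the orientation of three points of a circle in terms of the sawtooth function.

\begin{observation}\label{obs:cocycle}
For all $i,a,b,c\in V$,
\[
o_i(c,a,b)=p_i(c,a)+p_i(a,b)+p_i(b,c).
\]
\end{observation}

Indeed, suppose that $a,b,c$ are distinct. Walking forward from $c$ to $a$, then to $b$, and then to $c$ takes $n$ steps if $o_i(c,a,b)=1$, and $2n$ steps otherwise. So the right side is $3-2$ or $3-4$, as required. If $a,b,c$ are not distinct, both sides are $0$.

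\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bias}}\label{sec:proofs}

Theorem~\ref{thm:main} rests on the following estimate, which we prove in the next section.

\begin{claim}\label{cla:clashes}
$\displaystyle X\ge\frac{43}{720}\,n^4-O(n^3)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H(n)=n^4/64+O(n^3)$, Claim~\ref{cla:clashes} says that $X\ge\frac{172}{45}H(n)-O(n^3)$. Observation~\ref{obs:clash} gives $\np(R)=\frac14X+\frac14\nr(R)$, and~\eqref{eq:main1} follows. By Observation~\ref{obs:clash} and Theorem~\ref{thm:salazar},
\[
9\np(R)=2X+\bigl(\cro(R)+3\nr(R)\bigr)\ge\Bigl(\frac{344}{45}+1\Bigr)H(n)-O(n^3),
\]
which is~\eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
In this proof we use the original rotations, which have $n-1$ elements each. Fix distinct vertices $i,a,b$, and let $\beta$ be the bias of $\{i,a,b\}$. Suppose that $b$ comes $t$ steps after $a$ in the rotation at $i$. Summing over $j\notin\{i,a,b\}$, we have
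\[
\sum_j o_i(j,a,b)=(n-2-t)-(t-1)=n-1-2t,\qquad \Bigl|\sum_j o_j(i,a,b)\Bigr|=\beta.
\]
By Observation~\ref{obs:clash}, the number of $j$ for which $\{i,j\}$ forms a clash with $\{i,j,a,b\}$ is
\[
\frac12\sum_j\bigl|o_i(j,a,b)+o_j(i,a,b)\bigr|\ge\frac12\bigl(|n-1-2t|-\beta\bigr).
\]

Add these inequalities over all $i$ and all unordered pairs $\{a,b\}$ that avoid $i$. Each clash is counted twice, and each bias occurs three times. Put $P:=\floor{\frac{n-1}2}\floor{\frac{n-2}2}$, so that $\sum_{t=1}^{n-2}|n-1-2t|=2P$. For fixed $i$, each value of $t$ belongs to $n-1$ ordered pairs $(a,b)$. Hence the terms $|n-1-2t|$ add up to $(n-1)P$ over the unordered pairs, and
\[
4X\ge n(n-1)P-3B(R).
\]
For both parities of $n$ we have $n(n-1)=4\floor{\frac n2}\floor{\frac{n-3}2}+6\floor{\frac n2}$. Therefore $n(n-1)P=16H(n)+3B_0(n)$. Substituting $X=4\np(R)-\nr(R)$ and dividing by $16$ completes the proof.
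\end{proof}

\section{Proof of Claim~\ref{cla:clashes}: the number of clashes}\label{sec:claim}

We now use the extended rotations of Section~\ref{sub:offsets}. Choose $i,j,a,b\in V$ independently and uniformly at random, and define the random variables
\[
x:=\frac{o_i(j,a,b)+o_j(i,a,b)}2,\qquad p:=p_i(a,b),\qquad q:=p_j(a,b).
\]
All three take values in $[-1,1]$. Given $a$ and $b$, the variables $p$ and $q$ are independent and have the same distribution. In particular, interchanging $p$ and $q$ does not alter the expectation of a function of $(p,q)$.

Write $s_+:=\max\{s,0\}$. For $s\in[-1,1]$ define
\[
u(s):=\sgn(s)\min\{6|s|,1\},\qquad h(s):=\frac{(10|s|-7)_+}{9},
\]
\[
v(s):=h(s)u(s),\qquad f(s):=u(s)+v(s).
\]
The functions $u$, $v$ and $f$ are odd, and $h$ is even. We have $0\le h\le1/3$, and $|u(s)|=1$ whenever $h(s)>0$. Finally, let
\[
g(s):=sf(s)-h(s)-\frac18\bigl(f(s)-2s+2v(s)\bigr)^2.
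\]

The claim is obtained by chaining the five statements below. We first show how they fit together, and then prove them in turn.

\medskip
\noindent (A) {\sl $\E|x|\le 4X/n^4+6/n$.}

\medskip
\noindent (B) {\sl $\E\bigl[x\bigl(f(p)+f(q)\bigr)\bigr]=\E[pf(p)]+\E[qf(p)]$.}

\medskip
\noindent (C) {\sl For every outcome,}
\[
2|x|\ge x\bigl(f(p)+f(q)\bigr)-\frac12\bigl(h(p)+h(q)\bigr)\bigl(1+u(p)u(q)\bigr).
\]

\noindent (D) {\sl $\E[qf(p)]-\E[v(p)u(q)]\ge-\frac18\,\E\bigl[(f(p)-2p+2v(p))^2\bigr]$.}

\medskip
\noindent (E) {\sl $\E[g(p)]=43/90+O(1/n)$.}

\medskip

\begin{proof}[Proof of Claim~\ref{cla:clashes}]
By symmetry, and since $hu=v$, the term subtracted in (C) has expectation $\E[h(p)]+\E[v(p)u(q)]$. Taking expectations in (C), and using (B), (D) and (E) in this order, we obtain
\begin{align*}
2\,\E|x|&\ge\E[pf(p)]-\E[h(p)]+\E[qf(p)]-\E[v(p)u(q)]\\
&\ge\E[g(p)]=\frac{43}{90}+O(1/n).
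\end{align*}
By (A), it follows that $X\ge\frac{n^4}{4}\cdot\frac{43}{180}-O(n^3)$.
\end{proof}

\begin{proof}[Proof of (A)]
Suppose that $i,j,a,b$ are distinct. By Observation~\ref{obs:clash}, $|x|=1$ if $\{i,j\}$ forms a clash with $\{i,j,a,b\}$, and $x=0$ otherwise. Each clash arises from exactly four choices of $(i,j,a,b)$. The four vertices fail to be distinct with probability at most $6/n$, and then we use $|x|\le1$.
\end{proof}

\begin{proof}[Proof of (B)]
For $c\in V$ put $y_{ij}(c):=\frac12\bigl(p_i(j,c)+p_j(i,c)\bigr)$. Applying Observation~\ref{obs:cocycle} to both terms of $x$ gives
\[
x=\frac{p+q}2+y_{ij}(a)-y_{ij}(b).
\]
Fix $i,j$ and $a$. As $b$ runs through $V$, the offset $p_i(a,b)$ runs through the list consisting of $0$ and the numbers $1-2t/n$, for $t=1,\ldots,n-1$. This list is symmetric about $0$. As $f$ is odd, $\sum_bf(p_i(a,b))=0$, and so $\E[f(p)y_{ij}(a)]=0$. Fixing $i,j,b$ and summing over $a$ shows in the same way that $\E[f(p)y_{ij}(b)]=0$. Therefore
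\[
\E[xf(p)]=\frac12\E[pf(p)]+\frac12\E[qf(p)].
\]
Interchanging $i$ and $j$ preserves $x$ and exchanges $p$ with $q$. Thus $\E[xf(q)]=\E[xf(p)]$, and (B) follows.
\end{proof}

\begin{proof}[Proof of (C)]
Let $S:=f(p)+f(q)$ and $T:=\frac12\bigl(h(p)+h(q)\bigr)\bigl(1+u(p)u(q)\bigr)$. Note that $T\ge0$. It is enough to show that
\begin{equation}\label{eq:ST}
|S|\le2+T,
\end{equation}
because then $xS\le|x|(2+T)\le2|x|+T$.

Negating both $p$ and $q$ changes neither $|S|$ nor $T$, so we may assume that $S>2$. By symmetry we may also assume that $f(p)>1$. Then $u(p)=1$ and $f(p)=1+h(p)\le4/3$, which forces $f(q)>0$ and hence $u(q)>0$.

If $u(q)=1$, then $S-2=h(p)+h(q)=T$. Otherwise $u(q)=1-\delta$ for some $\delta\in(0,1)$, and $h(q)=0$. In this case
\[
S-2=h(p)-\delta\le h(p)-\frac{\delta\,h(p)}2=T.
\]
This proves~\eqref{eq:ST}.
\end{proof}

\begin{proof}[Proof of (D)]
We condition on the pair $(a,b)$ and complete a square, as is customary in flag algebra arguments~\cite{Razborov}. Let $\bar p,\bar u,\bar v$ and $\bar f$ be the conditional expectations of $p,u(p),v(p)$ and $f(p)$, so that $\bar f=\bar u+\bar v$. Since $p$ and $q$ are conditionally independent and equally distributed, the conditional expectation of $qf(p)-v(p)u(q)$ is
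\begin{align*}
\bar p\,\bar f-\bar v\,\bar u&=\bar f\,(\bar p-\bar v)+\bar v^{\,2}\\
&=\frac18\bigl(\bar f+2\bar p-2\bar v\bigr)^2+\bar v^{\,2}-\frac18\bigl(\bar f-2\bar p+2\bar v\bigr)^2.
\end{align*}
We discard the first two terms, which are non-negative. By the Cauchy--Schwarz inequality, $(\bar f-2\bar p+2\bar v)^2$ is at most the conditional expectation of $(f(p)-2p+2v(p))^2$. Averaging over $(a,b)$ gives (D).
\end{proof}

\begin{proof}[Proof of (E)]
The function $g$ is even. It is also continuous and piecewise quadratic, and hence Lipschitz. The distribution of $p$ was described in the proof of (B), and it does not depend on $R$. Thus
\[
\E[g(p)]=\frac1n\Bigl(g(0)+\sum_{t=1}^{n-1}g\bigl(1-\tfrac{2t}n\bigr)\Bigr)=\int_0^1g(s)\,ds+O(1/n).
\]

Put $g_0(s):=s-\frac18(1-2s)^2$. On $[0,\frac16]$ we have $f(s)=6s$ and $h=v=0$, and so
\[
g(s)=4s^2=g_0(s)+\frac{(1-6s)^2}{8}.
\]
On $[\frac16,\frac7{10}]$ we have $f=1$ and $h=v=0$, and so $g=g_0$. On $[\frac7{10},1]$ we have $f=1+h$ and $v=h=(10s-7)/9$, and so
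\[
g(s)=g_0(s)+\frac{(10s-7)h}{4}-\frac{9h^2}{8}=g_0(s)+\frac{(10s-7)^2}{72}.
\]
Integrating $g_0$ over $[0,1]$, and the two corrections over their intervals, we get
\[
\int_0^1g(s)\,ds=\Bigl(\frac12-\frac1{24}\Bigr)+\frac1{144}+\frac1{80}=\frac{43}{90}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We close with the reasoning behind the function $f$, and with a description of what a counterexample to Archdeacon's conjecture would have to look like.

\subsection{The choice of $f$}
Statement (B) holds for every odd function. The first one to try is $\sgn$. Since $\E|p|=\frac12+O(1/n)$, it yields
\[
\E|x|\ge\frac14+\frac12\,\E[q\sgn(p)]-O(1/n).
\]
The constant $1/4$ corresponds to $X=4H(n)+O(n^3)$, which is exactly what~\eqref{eq:question} requires. The obstacle is the second term. For a given pair $(a,b)$, most vertices may assign a small positive offset while the others assign a large negative one. The conditional means of $p$ and of $\sgn(p)$ can then have opposite signs.

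The function $f$ gives up part of the main term in order to control this effect. It is smaller than $\sgn$ in absolute value near $0$, and larger near $\pm1$. The excess near $\pm1$ is affordable because $|x|\le1$, and (C) is the price paid for it. Once the square in (D) is fixed, the two sloping pieces of $f$ on $[0,1]$ are found by maximizing $g(s)$ separately for each $s$. We do not claim that $43/45$ is the best constant that this method can give.

\subsection{What remains of Archdeacon's conjecture}
By Theorems~\ref{thm:salazar}, \ref{thm:main} and~\ref{thm:bias}, a counterexample $R$ must satisfy
\[
0<\nr(R)\le\frac1{15}\binom n4+O(n^3)\qquad\text{and}\qquad B(R)>B_0(n)+\frac43\nr(R).
\]
So most of its quadruples are realizable, and the number of exceptions is controlled by the total bias.

Theorem~\ref{thm:bias} also gives the asymptotic form of the conjecture for all systems with $B(R)=o(n^4)$. For example, suppose that the vertices can be split into pairs so that the two rotations in each pair induce opposite cyclic orders on the other $n-2$ vertices. Every pair disjoint from a triple then contributes nothing to its bias. Hence all biases are at most $3$, and $\np(R)\ge H(n)+\frac14\nr(R)-O(n^3)$.

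Counting clashes gives a non-realizable quadruple only three quarters of the weight of a crossing one. This suggests a question stronger than~\eqref{eq:question}. Does every rotation system of $K_n$ satisfy $\cro(R)+\frac34\nr(R)\ge(1-o(1))H(n)$?

\begin{thebibliography}{99}

\bibitem{AMRS}
A.~Arroyo, D.~McQuillan, R.~B. Richter, and G.~Salazar.
\newblock Drawings of $K_n$ with the same rotation scheme are the same up to triangle-flips (Gioan's theorem).
\newblock {\em Australas. J. Combin.}, 67:131--144, 2017.

\bibitem{Balogh}
J.~Balogh, N.~Layman, B.~Lidick\'y, F.~Pfender, G.~Salazar, S.~Spiro, and J.~Volec.
\newblock Crossing numbers of complete bipartite graphs.
\newblock arXiv:2610.25204, 2026.

\bibitem{BLS}
J.~Balogh, B.~Lidick\'y, and G.~Salazar.
\newblock Closing in on Hill's conjecture.
\newblock {\em SIAM J. Discrete Math.}, 33:1261--1276, 2019.

\bibitem{BP}
D.~Brosch and S.~C. Polak.
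\newblock New lower bounds on crossing numbers of $K_{m,n}$ from semidefinite programming.
\newblock {\em Math. Program.}, 207:693--715, 2024.

\bibitem{CZ}
A.~Chikkatur and J.~Zeng.
\newblock Some results on Archdeacon's conjecture for rotation systems.
\newblock arXiv:2609.11599, 2026.

\bibitem{deKlerk}
E.~de~Klerk, J.~Maharry, D.~V. Pasechnik, R.~B. Richter, and G.~Salazar.
\newblock Improved bounds for the crossing numbers of $K_{m,n}$ and $K_n$.
\newblock {\em SIAM J. Discrete Math.}, 20:189--202, 2006.

\bibitem{HH}
F.~Harary and A.~Hill.
\newblock On the number of crossings in a complete graph.
\newblock {\em Proc. Edinburgh Math. Soc. (2)}, 13:333--338, 1963.

\bibitem{Kleitman}
D.~J. Kleitman.
\newblock The crossing number of $K_{5,n}$.
\newblock {\em J. Combinatorial Theory}, 9:315--323, 1970.

\bibitem{OpenAI}
OpenAI.
\newblock The crossing number of complete graphs.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

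\bibitem{Razborov}
A.~A. Razborov.
\newblock Flag algebras.
\newblock {\em J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{Salazar}
G.~Salazar.
\newblock The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation systems.
\newblock arXiv:2611.03515, 2026.

\bibitem{Woodall}
D.~R. Woodall.
\newblock Cyclic-order graphs and Zarankiewicz's crossing-number conjecture.
\newblock {\em J. Graph Theory}, 17:657--671, 1993.

\end{thebibliography}

\end{document}
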